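\documentclass[reprint,amsmath,amssymb,aps,prb,floatfix]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Fast motility makes an absorbing-state flock exactly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations by Sharma \textit{et al.} indicate that motility turns a one-dimensional ferromagnet with absorbing states into a flock with a continuous ordering transition. Here we solve the continuous-time version of their model when spin flips are slow. The hopping rule locks right-movers to left-movers, and the resulting correlations can be computed exactly. For nearest-neighbour alignment we obtain the phase boundary in closed form at every density. It is asymmetric about unit density and diverges there, two observed features that mean-field theory misses. For flip rates below an inverse power of the system size, we prove that the steady-state transition is continuous and find its exponents and scaling functions. At a small fixed flip rate, we prove that a single reversed spin destabilizes the absorbing state for an exponentially long time, for every alignment strength and range.
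\end{abstract}

\maketitle

Self-propelled particles that align with their neighbours can order where equilibrium systems cannot \cite{Vicsek1995,Toner1995}. In one dimension this order is usually fragile, and a flock on a ring of $L$ sites turns around after a time of order $\ln L$ \cite{OLoan1999,Solon2013,Benvegnen2022}.

Sharma, Mukerjee, Dasgupta and Ramaswamy \cite{Sharma2026} recently found different behaviour in a chain of motile Ising spins with same-species exclusion and absorbing ferromagnetic states. Their simulations show a continuous transition at an alignment strength $K_c(\rho)$ that depends on the density $\rho$. The boundary is not symmetric about $\rho=1$. At $\rho=1$ they find no order for nearest-neighbour alignment, although it reappears at longer range. Their mean-field boundary, by contrast, is symmetric, finite at $\rho=1$ and independent of the range. Can the transition be derived, and where do these features come from? We show that the hopping rule contains a hidden pair of coupled exclusion processes, which makes the model solvable for slow flips. This yields the phase boundary, Eq.~\eqref{eq:Kc}, the critical distribution of the magnetization, Eq.~\eqref{eq:quartic}, and a proof that motility destabilizes the absorbing states, Eq.~\eqref{eq:life}.

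Previous exact studies of active lattice gases \cite{Kourbane2018} also use slow flips. As in the derivation of reaction--diffusion equations \cite{DeMasi1986}, fast symmetric hopping erases local correlations and makes the mean-field flip rates exact. Slow nonconserving moves have also been used to obtain phase transitions in driven systems \cite{Rakos2003,Cohen2012}, and our treatment of the steady state follows the idea of Ref.~\cite{Cohen2012}. The distinguishing feature here is that fast hopping \emph{builds} correlations between the species, and these control the phase diagram.

We consider $N=\rho L$ spins on a ring, with $0<\rho<2$. Site $i$ holds $n_i^+\in\{0,1\}$ right-movers and $n_i^-\in\{0,1\}$ left-movers, and $m_i=n_i^+-n_i^-$. Each site has a Poisson hop clock of rate $1$. When it rings, each spin on that site steps in its own direction, unless the target holds a spin of the same species. Each site also has a flip clock of rate $\Gamma$. When it rings at a singly occupied site, the spin reverses with probability $P(m_iM_i)$, where
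\begin{equation}
P(u)=\frac{e^{K(1-u)}-1}{e^{2K}-1},\quad
M_i=\frac{1}{2R}\sum_{0<|j-i|\le R}m_j ,
\label{eq:flip}
\end{equation}
and $0<K<\infty$. These are the moves of Ref.~\cite{Sharma2026}, including the rule that two spins on one site hop in the same move. The simulations there use alternating shuffled sweeps with $\Gamma=1$. We use continuous time and small $\Gamma$. We write $x$ and $y$ for the densities of right- and left-movers, $\mu=x-y$, and $m=\mu/\rho$.

The solution rests on the change of variables
\begin{equation}
a_i=n_i^+,\quad b_i=1-n_{i-1}^-,\quad m_i=a_i+b_{i+1}-1 .
\label{eq:lanes}
\end{equation}
A hop at site $i$ turns $(a_i,a_{i+1})=(1,0)$ into $(0,1)$. Because of the shift in Eq.~\eqref{eq:lanes}, it does exactly the same to $(b_i,b_{i+1})$. The ``lanes'' $a$ and $b$ are therefore two totally asymmetric simple exclusion processes (TASEPs) driven by the \emph{same} clocks, which is Liggett's basic coupling \cite{Liggett1976}. A flip at $i$ creates or removes the pair $a_i=b_{i+1}=1$. This mapping holds for every $\Gamma$ and every order of site updates, including shuffled sweeps.

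Call a site with $a_i-b_i=\pm1$ a discrepancy. Hopping never increases the number of discrepancies, and those of opposite sign annihilate in pairs. Since $\sum_i(a_i-b_i)=N-L$, hopping alone leads to a \emph{locked} state, with $a\le b$ everywhere if $\rho\le1$ and $a\ge b$ everywhere if $\rho\ge1$. The remaining discrepancies have density $z=|1-\rho|$. They are the second-class particles of a two-species TASEP, whose steady state is known \cite{Derrida1993,Angel2006,Ferrari2007}. Let $\Gamma W_\pm(x,y)$ be the mean rate per site at which $\pm$ spins flip in that state.

Our first result is a closed equation of motion. Start from a translation-invariant random state in which each species, taken by itself, is placed uniformly at random at a prescribed density. Let $L\to\infty$ and $\Gamma\to0$ in any manner; in particular, the thermodynamic limit may be taken first. Then the magnetization at time $\tau/\Gamma$ converges in probability to the solution of
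\begin{equation}
\frac{d\mu}{d\tau}=2(W_--W_+)
\label{eq:ode}
\end{equation}
for all $K$, $R$ and $\rho$ (Appendix~\ref{app:ode}).

For $R=1$ the rates are evaluated in Appendix~\ref{app:rates}. With
\[
p=P(\tfrac12),\quad \theta=e^{K/2}-1,\quad q=\tfrac14\left[(1-z)^2-\mu^2\right],
\]
the result is
\begin{equation}
W_+-W_-=p\mu\Phi,\qquad \Phi=A+B\theta-C\theta^2 .
\label{eq:Phi}
\end{equation}
For $\rho\le1$ the coefficients are
\begin{equation}
\begin{aligned}
A&=2z+2q(1+2z),\qquad C=zq(z+q),\\
B&=z(z+2q)+2C,
\end{aligned}
\label{eq:low}
\end{equation}
and for $\rho\ge1$ they are
\begin{equation}
A=2z+2q,\qquad B=z^2,\qquad C=zq .
\label{eq:high}
\end{equation}

The phase diagram follows directly. Let $\rho\ne1$, so that $\Phi>0$ at $q=0$. As a function of $q\ge0$, $\Phi$ is linear for $\rho>1$. For $\rho<1$ it is positive if $\theta\le2$ and concave otherwise. It therefore has at most one positive zero $q_*$, and $\partial_q\Phi<0$ there. This zero lies inside the physical range, $q<q_0=(1-z)^2/4$, precisely when $\Phi(q_0)<0$. Equivalently, $K$ must exceed
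\begin{equation}
K_c(\rho)=2\ln\left[1+\frac{B+\sqrt{B^2+4AC}}{2C}\right]_{q=q_0}.
\label{eq:Kc}
\end{equation}
For $K\le K_c$ every solution of Eq.~\eqref{eq:ode} tends to zero. For $K>K_c$ every solution with $\mu(0)\neq0$ tends to one of $\pm\mu_*$, where
\begin{equation}
\mu_*=2\sqrt{q_0-q_*}\simeq 2\sqrt{(\Phi_K/\Phi_q)(K-K_c)} .
\label{eq:mustar}
\end{equation}
The second form holds near $K_c$. The derivatives $\Phi_K$ and $\Phi_q$ are taken at the critical point, where both are negative.

At the density $\rho=0.8$ studied in Ref.~\cite{Sharma2026}, Eq.~\eqref{eq:Kc} gives $K_c=5.63$ with no adjustable parameter. The value measured there at $\Gamma=1$ is $6.58$, whereas the mean-field condition $1-e^{-K}=\rho(2-\rho)K/2$ gives $1.70$. Near unit density,
\begin{equation}
K_c=\begin{cases}
\ln[8/(1-\rho)]+o(1), & \rho\to1^-,\\
\ln[2/(\rho-1)]+o(1), & \rho\to1^+ .
\end{cases}
\label{eq:log}
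\end{equation}
The boundary also diverges as $\rho\to0$ and $\rho\to2$.

Our second result concerns the steady state. Let $R=1$ and $\rho\ne1$, and let $L\to\infty$ with $0<\Gamma\le L^{-7/2}$. We show in Appendix~\ref{app:steady} that $\langle|m|\rangle\to0$ for $K\le K_c$ and $\langle|m|\rangle\to\mu_*/\rho$ for $K>K_c$. In the ordered phase the flock reverses at a rate exponentially small in $L$. Near $K_c$, define
\[
\psi=(c_4L)^{1/4}\mu,\qquad h=c_2c_4^{-1/2}(K-K_c)L^{1/2},
\]
with the positive constants $c_2$ and $c_4$ of Eq.~\eqref{eq:c2c4}. At fixed $h$ the distribution of $\psi$ converges, with all its moments, to
\begin{equation}
\mathcal P_h(\psi)\propto\exp(h\psi^2-\psi^4).
\label{eq:quartic}
\end{equation}
Write $[\,\cdot\,]_h$ for averages over $\mathcal P_h$. The order parameter, its variance $\chi=N(\langle m^2\rangle-\langle|m|\rangle^2)$ and the Binder cumulant then have the scaling forms
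\begin{align*}
\langle|m|\rangle&\simeq\rho^{-1}(c_4L)^{-1/4}\,[|\psi|]_h,\\
\chi&\simeq\rho^{-1}(L/c_4)^{1/2}\left([\psi^2]_h-[|\psi|]_h^2\right),\\
U_4&\to1-[\psi^4]_h/\left(3[\psi^2]_h^2\right).
\end{align*}
At every $\rho\neq1$ the exponents are
\[
\nu=2,\qquad\beta=\tfrac12,\qquad\gamma=1,
\]
where $\nu$ is defined by the width $L^{-1/\nu}$ of the critical window. At $K_c$ the cumulant tends to $0.2705\ldots$.

Equation~\eqref{eq:quartic} is the Curie--Weiss critical law \cite{Ellis1978,Brezin1985}, recently also established for symmetric exclusion with spin flips \cite{Cardoso2026}. Our $\nu$ agrees with the measured $1.95\pm0.18$, but the measured $\beta=0.31\pm0.05$ and $\gamma=1.29\pm0.13$ \cite{Sharma2026} differ from the slow-flip values. Both sets are consistent with $2\beta/\nu+\gamma/\nu=1$. That relation follows from the definition of $\chi$ whenever $L^{\beta/\nu}|m|$ has a finite, nonzero limiting variance, so it cannot distinguish between them.

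Locking also explains why $\rho=1$ is special. There $a=b$, so $m_i=a_i+a_{i+1}-1$, and adjacent sites can never have opposite magnetizations. A spin that is free to flip never meets an opposing nearest neighbour. For $R=1$, Eq.~\eqref{eq:ode} reduces to
\begin{equation}
\frac{dm}{d\tau}=-p\,m(1-m^2),
\label{eq:unit}
\end{equation}
and every $|m|<1$ decays to zero however large $K$ is. Spins further apart can still oppose each other. For general $R$, the state $m=0$ is linearly unstable precisely when
\begin{equation}
\tanh\frac{K}{4R}+(R-1)\tanh\frac{K}{2R}>1-\frac1G ,
\label{eq:range}
\end{equation}
where $G=[(1+e^{K/2R})/2]^2\,[(1+e^{K/R})/2]^{2R-2}$. The inequality fails at small $K$. As $K\to\infty$ its two sides tend to $R$ and $1$. Order at unit density therefore sets in at a finite $K$ if and only if $R\ge2$, as the simulations suggest. The mean-field condition is recovered as $R\to\infty$.

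The asymmetry about $\rho=1$ has the same origin. If the two species had independent hop clocks, $n_i^\pm\to1-n_i^\mp$ would be an exact symmetry taking $\rho$ to $2-\rho$. The shared clock breaks it. In the locked state, oppositely magnetized neighbours always face each other for $\rho<1$ and always point away from each other for $\rho>1$. Comparing Eqs.~\eqref{eq:low} and \eqref{eq:high}, and using $z+q_0<1$, gives $K_c(1-z)>K_c(1+z)$ for all $0<z<1$. For example, $K_c(1.2)=3.72$.

Our third result holds at a flip rate that does not depend on $L$. At $\rho=1$ the two aligned states remain absorbing when the spins are motile. Let $t_{\rm abs}$ be the time taken to reach one of them. For every $K$, $R$ and $\delta>0$ there is a $\Gamma_0>0$ with the following property. For each $0<\Gamma<\Gamma_0$ there is a $c>0$ such that, for all large $L$,
\begin{equation}
\Pr\left(t_{\rm abs}>e^{cL}\right)\ge1-\delta
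\label{eq:life}
\end{equation}
from \emph{every} non-absorbing initial configuration (Appendix~\ref{app:life}). One reversed spin is enough. Without motility, for $R=1$, it is merely a pair of domain walls that diffuse and annihilate. With motility it becomes a vacancy bound to a doubly occupied site. Hopping cannot separate an isolated pair of this kind, neither site can flip, and the pair seeds new reversals as it travels.

Away from unit density motility plays the opposite role. Take $R=1$, place the spins at random, and switch off hopping. The sites with $m_i=0$ are then frozen, and cut the ring into independent segments whose lengths have exponential tails. Each segment can reach either aligned state by flipping spins in sequence from one end. Its steady state is thus unique and symmetric under spin reversal, so $\langle m^2\rangle=O(1/L)$ for every $K$. The order in Eq.~\eqref{eq:mustar} is created by motility.

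In summary, we have derived the flocking transition of this model for slow flips, together with its phase boundary, exponents and scaling functions. We have also proved that motility destabilizes its absorbing states. Only the mapping \eqref{eq:lanes} has been established for shuffled sweeps at $\Gamma=1$, and our results do not determine the exponents in that case. Whether steady-state order survives as $L\to\infty$ at fixed $\Gamma$ remains open.

\clearpage
\onecolumngrid
\appendix

\begin{center}
\textbf{Supplementary material}
\end{center}

\section{Flip rates in the locked state}
\label{app:rates}

In a locked configuration, set $s_i=1$, $2$ or $0$ according to whether both lanes, one lane or neither lane is filled at $i$. Let $u$, $z$ and $v$ be the densities of these three symbols. Then $(u,v)=(x,y)$ for $\rho\le1$ and $(u,v)=(1-y,1-x)$ for $\rho\ge1$. In both cases
\[
u-v=\mu,\qquad u+v=1-z,\qquad uv=q .
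\]

We use two known facts about TASEPs that share their clocks.

(i) On the infinite line, every translation-invariant stationary state of two lanes is a mixture of states with definite lane densities. For given densities the state is unique, each lane is Bernoulli, and the lanes are ordered \cite{Liggett1976,Ferrari1991}.

(ii) For $z>0$ this state is the output of a queue \cite{Angel2006,Ferrari2007}. Choose independent Bernoulli sets of arrival sites and service sites, with densities $u$ and $1-v$, and scan the lattice from right to left. An arrival adds a customer. A service removes a customer if one is present, including one who has just arrived. Then $s_j=1$ at a used service, $s_j=2$ at an unused service, and $s_j=0$ elsewhere. Equivalently, the service at $j$ is used if and only if some interval $[j,k]$ contains at least as many arrivals as services. The same rule gives the steady state on a ring, with the two sets chosen independently and uniformly at fixed sizes.

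Reflecting the lattice and reversing all spins is a symmetry of the model. It exchanges the symbols $0$ and $1$ and the densities $u$ and $v$, so $W_-(u,v)=W_+(v,u)$. For $R=1$, let $g_k(u,v)$ be the probability that $m_i=1$ and $m_{i-1}+m_{i+1}=k$. Define $\Delta_k$ by $g_k(u,v)-g_k(v,u)=\mu\Delta_k$. We shall see that $g_{-2}=0$. Since $P(1)=0$, $P(0)=p(\theta+2)$ and $P(-\frac12)=p(\theta^2+3\theta+3)$, we have
\begin{equation}
W_+=\sum_{k=-1}^{1}P(k/2)\,g_k,\qquad
\Phi=(\theta^2+3\theta+3)\Delta_{-1}+(\theta+2)\Delta_0+\Delta_1 .
\label{eq:assemble}
\end{equation}

Consider first $\rho>1$. Here $m_i=\mathbf 1[s_{i+1}=1]-\mathbf 1[s_i=0]$. Thus $m_i=1$ requires $s_i\ne0$ and $s_{i+1}=1$, and then
\[
k=-\mathbf 1[s_{i-1}=0]+\mathbf 1[s_i=1]+\mathbf 1[s_{i+2}=1].
\]
By (ii), the positions of the $0$'s to the left of $i$ are independent of $(s_j)_{j\ge i}$. By reflection, the positions of the $1$'s to the right of $i$ are independent of $(s_j)_{j\le i}$. The generating function therefore factorizes,
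\[
\sum_kg_k\zeta^k=(1-v+v/\zeta)\,(z+u\zeta)\,u\,(1-u+u\zeta).
\]
Reading off the coefficients and antisymmetrizing gives
\[
\Delta_{-1}=-zq,\qquad\Delta_0=z(z+3q),\qquad\Delta_1=2z(1-z)+q(2-3z).
\]
Substitution in Eq.~\eqref{eq:assemble} yields Eq.~\eqref{eq:high}.

For $\rho<1$ we have instead $m_i=\mathbf 1[s_i=1]-\mathbf 1[s_{i+1}=0]$. Now $m_i=1$ requires $s_i=1$ and $s_{i+1}\ne0$, and then
\[
k=\mathbf 1[s_{i-1}=1]+\mathbf 1[s_{i+1}=1]-\mathbf 1[s_{i+2}=0].
\]
Put $d_+=u(1-v)$ and $d_-=v(1-u)$. The queue is empty at a $2$, so each successive $1$ immediately to its left needs an arrival and a service on the same site. Hence $\Pr(1^n2Y)=d_+^n\Pr(2Y)$ for any word $Y$. In particular $\Pr(12)=zd_+$, and reflection gives $\Pr(20)=zd_-$. Since the $1$'s are Bernoulli,
\[
H_n\equiv\Pr(1^n0)=u^n(1-u)-zd_+^n .
\]
We list the words $s_{i-1}s_is_{i+1}s_{i+2}$, with a bar meaning ``any other symbol''. The word $\bar1120$ has $k=-1$. The words $1120$, $\bar112\bar0$ and $\bar1110$ have $k=0$, and $111\bar0$ has $k=2$. Therefore
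\begin{align*}
g_{-1}&=zd_+(1-d_+)d_-, &
g_0&=zd_+^2d_-+zd_+(1-d_+)(1-d_-)+H_2-H_3,\\
g_2&=u^3-H_3, &
\textstyle\sum_kg_k&=u-H_1=u-q(1+z).
\end{align*}
Write $\omega=d_+d_-=q(z+q)$, and note that $d_+-d_-=\mu$ and $d_++d_-=1-z-2q$. Antisymmetrizing $H_2-H_3$ gives $3z\omega\mu$, and we find
\[
\Delta_{-1}=-z\omega,\qquad
\Delta_0=z(z+2q+5\omega),\qquad
\Delta_2=(1-z)^2-2q(1+z)+3z\omega .
\]
Since $\sum_k\Delta_k=1$, it follows that $\Delta_1=2z(1-z)+2q-7z\omega$. Equation~\eqref{eq:assemble} then yields Eq.~\eqref{eq:low}.

Finally, let $\rho=1$ and let $R$ be arbitrary. By (i), $a=b$ is Bernoulli with density $x=1-y$. Given $a_i=a_{i+1}=1$,
\[
\sum_{j=1}^R(1-m_{i+j})=2\sum_{j=2}^R(1-a_{i+j})+(1-a_{i+R+1}),
\]
and the sum over the left neighbours is an independent copy of this. With $w=e^{K/2R}$, Eq.~\eqref{eq:flip} gives
\[
W_+=\frac{x^2\left[(x+yw)^2(x+yw^2)^{2R-2}-1\right]}{e^{2K}-1}.
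\]
For $R=1$ this gives $\Phi=2q$, and hence Eq.~\eqref{eq:unit}. In general, $m=0$ is linearly unstable when $dW_+/dx<0$ at $x=\frac12$, the derivative being taken along $y=1-x$. Since
\[
(e^{2K}-1)\frac{dW_+}{dx}\bigg|_{x=1/2}
=G-1-G\left[\frac{w-1}{w+1}+(R-1)\frac{w^2-1}{w^2+1}\right],
\]
this condition is Eq.~\eqref{eq:range}.

\section{Equation of motion for the magnetization}
\label{app:ode}

Let $F=W_--W_+$. This function is Lipschitz in $(x,y)$ for every $R$. To see this, start four lanes with densities $x$, $1-y$, $x'$ and $1-y'$ from nested Bernoulli configurations, drive them with the same clocks, and pass to a time-averaged stationary limit. The lanes remain nested. Corresponding lanes thus differ at a given site with probability $|x-x'|$ or $|y-y'|$, and $F$ is the mean of a bounded local function.

Now take any sequence with $L\to\infty$ and $\Gamma\to0$. By compactness, the joint law of the rescaled time $\tau$, chosen uniformly in a bounded interval, and the configuration converges locally along a subsequence. Let $\mathcal H$ be the generator of hopping. For a local function $\phi$, the integral of $\langle\mathcal H\phi\rangle$ over any interval of $\tau$ is $O(\Gamma)$. For almost every $\tau$ the limit is therefore translation invariant and stationary under hopping. By (i) it is a mixture of locked states with random densities $(x,y)$. Denoting the average over this mixture by a bar, we have
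\begin{equation}
\overline x(\tau)=x_0+\int_0^\tau\overline F\,d\tau',\qquad
\overline y(\tau)=y_0-\int_0^\tau\overline F\,d\tau' .
\label{eq:mean}
\end{equation}

It remains to show that $x$ and $y$ are not random. We adapt the coupling proof of entropy inequalities \cite{Rezakhanlou1991}. Add a third lane $\xi$ of density $\kappa$, which shares the hop clocks and has no flips. Initially it is uniformly distributed and nested with $a$. List the nonzero values of $a_i-\xi_i$ around the ring as a cyclic word of signs, and let $D$ count the consecutive pairs of \emph{equal} signs. This quantity has two useful properties.

First, hopping cannot increase $D$. It changes the word only by deleting an adjacent pair of opposite signs. If the two letters thereby brought together are equal, one of them already matched its deleted neighbour.

Second, a flip at $i$ inserts or deletes one letter, and changes $D$ by $\pm1$. If the nearest letters on the two sides of $i$ have the same sign, the change in $D$ is that sign times the change in $a_i$.

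Pass to a further subsequence that includes $\xi$. In the limit $a$ and $\xi$ are ordered, by (i). When $x\ne\kappa$, the letters have density $|x-\kappa|$ and all have the sign of $x-\kappa$. The probability of finding letters within a distance $r$ on both sides of a site then tends to one as $r\to\infty$, so the balance of $D/L$ can be approximated by local functions. For all but countably many $\kappa$ the event $x=\kappa$ has measure zero. We obtain, for almost every $\tau$,
\[
\overline{|x-\kappa|}(\tau)\le|x_0-\kappa|+\int_0^\tau\overline{\operatorname{sgn}(x-\kappa)F}\,d\tau' .
\]

Integrate over $0<\kappa<1$, using $\int|x-\kappa|\,d\kappa=x^2-x+\frac12$ and $\int\operatorname{sgn}(x-\kappa)\,d\kappa=2x-1$. Together with Eq.~\eqref{eq:mean} this gives $\operatorname{Var}x\le2\int_0^\tau\operatorname{Cov}(x,F)\,d\tau'$. The same argument applies to lane $b$, whose density is $1-y$. Since $F$ is Lipschitz,
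\[
\operatorname{Var}x+\operatorname{Var}y\le2\int_0^\tau\operatorname{Cov}(x-y,F)\,d\tau'
\le\mathrm{const}\int_0^\tau(\operatorname{Var}x+\operatorname{Var}y)\,d\tau' .
\]
Both variances vanish by Gronwall's inequality, and Eq.~\eqref{eq:mean} becomes Eq.~\eqref{eq:ode}. Its solution is unique, so the limit does not depend on the subsequence.

The magnetization of a long block is thus close in mean to $\mu(\tau)$. So is the global magnetization, which is an average over blocks. Finally, flips occur at a total rate of at most $\Gamma L$ and each changes $\mu$ by $2/L$. This extends the convergence from time averages to each fixed $\tau$.

\section{Steady state and finite-size scaling}
\label{app:steady}

Let $R=1$, $\rho\neq1$ and $\Gamma\le L^{-7/2}$. Let $\pi$ be a steady state, $\pi_X$ its restriction to the sector with $X$ right-movers, and $\pi(X)$ the weight of that sector. Fix a small $\delta>0$ and consider first the bulk sectors, in which $u,v\ge\delta$. All estimates are uniform for $K$ in compact subsets of $(0,\infty)$.

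We use Theorem 1.2 of Ref.~\cite{Schmid2022} in the following form. Take two TASEPs on a ring with the same clocks and the same number of particles, at a density bounded away from $0$ and $1$. If they differ at two sites, they coincide after a time $t_L=O(L^{3/2})$ with probability at least $\frac12$, uniformly in the initial pair.

Any two configurations of a lane are connected by at most $L$ transpositions. Under hopping alone, two copies of our system in the same sector therefore differ at time $t$ with probability at most $4L\,2^{-t/t_L}$. Stationarity reads $\pi_X\mathcal H+J_X=0$, where $J_X$ is the inflow minus the outflow due to flips. This signed measure has total mass zero and norm at most $2\Gamma L\pi(X)$. If $\Lambda_X$ is the locked steady state of the sector, then
\begin{equation}
\|\pi_X-\pi(X)\Lambda_X\|=\left\|\int_0^\infty J_Xe^{t\mathcal H}dt\right\|
=\pi(X)\,O(\Gamma L^{5/2}\ln L)=\pi(X)\,O(L^{-1}\ln L).
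\label{eq:average}
\end{equation}

We next compare $\Lambda_X$ with the state on the infinite line. By Hoeffding's inequality \cite{Hoeffding1963}, an interval of length $r$ contains at least as many arrivals as services with probability at most $2e^{-z^2r/2}$, both on the ring and on the line. Up to an error $O(1/L)$, four consecutive symbols are thus determined by the inputs on $O(\ln L)$ sites. On that many sites, sampling with and without replacement differ by $O(L^{-1}\ln^2L)$ in total variation. The mean flip rates per site in the sector are consequently $\Gamma[W_\pm+O(L^{-1}\ln^2L)]$.

The probability flux from $X$ to $X+1$ equals the reverse flux. In the bulk $W_\pm$ are positive polynomials, so
\[
\ln\frac{\pi(X+1)}{\pi(X)}=\ln\frac{W_-}{W_+}+O(L^{-1}\ln^2L).
\]
We label the sectors by $\mu$, which changes in steps of $2/L$, and sum to obtain
\begin{equation}
\ln\frac{\pi(\mu)}{\pi(\mu')}=-L[I(\mu)-I(\mu')]+O(|\mu-\mu'|\ln^2L),\qquad
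I(\mu)=\frac12\int_0^\mu\ln\frac{W_+}{W_-}\,d\mu'' .
\label{eq:ldp}
\end{equation}

The remaining sectors are negligible. If $u\le\delta$, at most $uL$ sites have $m_i=1$. The denser lane has density $u+z$, which is bounded away from $0$ and $1$. Applying Eq.~\eqref{eq:average} to that lane alone shows that it is nearly uniform. On average it has $[(u+z)(1-u-z)+o(1)]L$ holes followed by a particle. All but at most $uL$ of these mark a left-mover that can flip with probability at least $p$. For small $\delta$, flux balance then gives $\pi(X)\le\frac12\pi(X+1)$. The sectors with $v\le\delta$ follow by reflection. These tails are bounded by the weights at the edges of the bulk, which are exponentially small by Eq.~\eqref{eq:ldp}.

The function $I$ is even, and $I'$ has the sign of $\mu\Phi$. For $K<K_c$ its only minimum is at $0$, and for $K>K_c$ its only minima are at $\pm\mu_*$. They are nondegenerate. Taking $\mu'$ at a minimum, the error in Eq.~\eqref{eq:ldp} vanishes on the scale $L^{-1/2}$ and is dominated by the main term beyond it. The peaks are therefore Gaussian. This gives the stated limits of $\langle|m|\rangle$, and
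\[
\chi\to\frac{1-2/\pi}{\rho I''(0)}\quad(K<K_c),\qquad
\chi\to\frac{1}{\rho I''(\mu_*)}\quad(K>K_c).
\]
A reversal must pass through $|\mu|\le2/L$. For $K>K_c$ its stationary rate is thus at most $\exp[-L|I(\mu_*)|+O(\ln^2L)]$.

Let $W_0$ be the common value of $W_\pm$ at $\mu=0$ and $K=K_c$. Expanding Eq.~\eqref{eq:Phi} with $q=q_0-\mu^2/4$ gives, to leading order,
\begin{equation}
I(\mu)\simeq-c_2(K-K_c)\mu^2+c_4\mu^4,\qquad
c_2=\frac{p|\Phi_K|}{4W_0},\qquad c_4=\frac{p|\Phi_q|}{32W_0}.
\label{eq:c2c4}
\end{equation}
Hence $\chi\propto|K-K_c|^{-1}$ on both sides of the transition. At fixed $h$ we have $LI\to\psi^4-h\psi^2$, and the error in Eq.~\eqref{eq:ldp} is $O(|\psi|L^{-1/4}\ln^2L)$. Moreover, throughout the bulk $I\ge\mathrm{const}\,\mu^4$ at $K_c$, and changing $K$ alters $I$ by $O(|K-K_c|\mu^2)$. Thus $LI$ is bounded below by a positive multiple of $\psi^4$ minus a multiple of $\psi^2$. Dominated convergence gives Eq.~\eqref{eq:quartic} and the convergence of all moments.

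\section{Lifetime of the active state}
\label{app:life}

At $\rho=1$, the all-left state is the one in which both lanes are empty. We show that any other configuration avoids it for an exponentially long time. Reflection gives the same statement for the all-right state, and the two together give Eq.~\eqref{eq:life}. The proof is a block construction of the kind used for rapidly stirred systems \cite{Durrett1994}.

Call site $i$ \emph{filled} if $o_i=\max(a_i,b_i)=1$, and \emph{full} if $a_i=b_i=1$. Set
\[
\ell=\ln(1/\Gamma),\qquad T=\ell^2/\Gamma,\qquad\lambda=200\Gamma,\qquad\sigma=P\left(1-\tfrac1{2R}\right)>0 .
\]
Throughout, $\Gamma$ is small at fixed $K$ and $R$, and the bounds are uniform in the configuration.

\textit{Activity persists.} Put a tag on a filled site, and move it one step to the right whenever the hop clock of its site rings. Under hopping it stays on a filled site, and once on a full site it stays on one. If a flip removes $a_i=b_{i+1}=1$ and empties the tagged site, move the tag to the other site of the pair. This fails only from the \emph{exposed} state, in which the tag is at $i$ or $i+1$, $a_i=b_{i+1}=1$ and $b_i=a_{i+1}=0$.

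From the exposed state, the hop clock at $i$ puts the tag on a full site at rate $1$. The tag ceases to be on a full site only through flips, at a rate of at most $2\Gamma$. The mean time it spends exposed up to time $T$ is therefore at most $1+2\Gamma T$, and it is lost with probability at most $\Gamma(1+2\Gamma T)$. Its hops form a Poisson process of rate $1$, and flips displace it at a rate of at most $2\Gamma$. With probability $1-O(\Gamma\ell^2)$, it thus survives until $T$ and stays within $\Gamma^{-0.6}$ of a point moving at unit speed.

\textit{Activity spreads.} Draw a line moving at unit speed, starting a distance $1/\lambda$ behind a filled site. Choose coordinates so that its position is $t$. Let $S$ be the first time that a filled site lies within distance $3$ of the line. We claim that
\begin{equation}
\Pr(S\le T)\ge\tfrac14 .
\label{eq:spread}
\end{equation}
Before $S$ we may cut the ring at the line and define
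\[
V=\sum_{t<i<t+L}w_i\left(\eta_i+\Gamma O_i^{11}\right),\qquad
w_i=e^{-\lambda(i-t)},\qquad\eta_i=a_i+b_i+a_ib_i .
\]
Here $O_i^Y$ is the indicator that $o_io_{i+1}\cdots$ begins with the word $Y$, so that $o_i=O_i^{11}+O_i^{101}+O_i^{100}$. Let $f=e^{-\sigma\Gamma t/16}$, and set $Z=e^{-fV}$ before $S$ and $Z=0$ from then on. The drift of $Z$, divided by $fZ$, is at most
\begin{equation}
\left(\frac{\sigma\Gamma}{16}-\lambda\right)V+\sum_{\rm moves}\mathrm{rate}\times\frac{e^{-f\Delta V}-1}{f}.
\label{eq:drift}
\end{equation}
There are three kinds of move.

(a) A hop at a filled site $i$ carries $\eta_i$ one step to the right if $o_{i+1}=0$. If $o_{i+1}=1$, it either carries at most $\eta_i-1$, or merges two particles into a full site and increases $\sum_jw_j\eta_j$. It can remove the contacts $O_{i-1}^{11}$ and $O_i^{11}$, and it creates a contact if $O_i^{101}=1$. Hence $\Delta V\ge\delta_i$, where
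\[
\delta_i=-\lambda w_i(\eta_i-O_i^{11})-\Gamma\left(w_{i-1}O_{i-1}^{11}+w_iO_i^{11}\right)+\tfrac12\Gamma w_iO_i^{101}.
\]
Since $|\delta_i|\le6\lambda w_i$, the contribution to Eq.~\eqref{eq:drift} is at most $-\delta_i+36\lambda^2w_i$.

(b) A flip that removes a pair at $i$ and $i+1$ requires $O_i^{11}=1$, and lowers $V$ by at most $5w_i$. It contributes at most $e^5\Gamma w_iO_i^{11}$.

(c) A flip that creates a pair increases $V$. Suppose $O_i^{100}=1$. If $a_i=1$, then $m_{i+1}=-1$ and $m_i=0$. Otherwise $m_i=-1$ and $m_{i-1}\ge0$. In either case a left-mover flips at a rate of at least $\sigma\Gamma$, with $\Delta V\ge w_i$, and different $i$ give different flips. The contribution is at most $-\frac12\sigma\Gamma w_iO_i^{100}$.

The term $\lambda\sum_iw_i\eta_i$ from (a) is cancelled by $-\lambda V$. Using $V\le4\sum_iw_io_i$, we bound Eq.~\eqref{eq:drift} by
\[
\sum_iw_i\left[\left(\tfrac14\sigma\Gamma+36\lambda^2\right)o_i-(198-e^5)\Gamma O_i^{11}-\tfrac12\Gamma O_i^{101}-\tfrac12\sigma\Gamma O_i^{100}\right],
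\]
which is nonpositive for small $\Gamma$. Thus $Z$ is a supermartingale. Initially $V\ge1/e$, and always $V\le5/\lambda$. It follows that
\[
\Pr(S>T)\le\exp\left[-e^{-1}+(5/\lambda)e^{-\sigma\ell^2/16}\right].
\]
As $\Gamma\to0$ the right side tends to $e^{-1/e}<\frac34$, which proves Eq.~\eqref{eq:spread}.

\textit{Activity percolates.} Work in the frame moving at unit speed and divide time into rounds of length $T$. In each round we either just follow the tag, or attempt a shift. In a shift we draw a line $1/\lambda$ behind the tag and, if $S\le T$, transfer the tag to the filled site that has reached the line. Except for failures of probability $O(\Gamma\ell^2)$, a round displaces the tag by $0$ or $-1/\lambda$, up to $O(\Gamma^{-0.6})$. An attempted shift succeeds with probability at least $\frac15$.

The rates are bounded and the interactions have finite range, so influence travels at a bounded speed. Outside an event of probability at most $e^{-T}$, a round depends only on its starting configuration and on the clocks within a distance $O(T)$. The exceptional event, a chain of clock rings crossing that distance, is determined by the same clocks. We count it as a failure.

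Divide the ring into $n$ equal boxes, of width between $\ell^3/\Gamma$ and $2\ell^3/\Gamma$, and group the rounds into stages of $\lceil\ell^4\rceil$. At the start of a stage, launch two tags from each box $j$ that contains a filled site. They attempt shifts until they are within $1/\lambda$ of the centres of boxes $j-1$ and $j-2$ respectively, and are simply followed thereafter. Each needs only $O(\ell^3)$ successful shifts, and the accumulated error $O(\ell^4\Gamma^{-0.6})$ is much less than $1/\lambda$.

Call a box closed in a given stage if one of its tags fails to finish in the target box. Boxes at least six apart use disjoint clocks, and the bounds for each round hold conditionally on the past. Given the earlier stages, any $k$ such boxes are therefore all closed with probability at most $\epsilon^k$, where $\epsilon\to0$ as $\Gamma\to0$.

The boxes containing filled sites thus include the cluster of an oriented site percolation process on a cylinder, with edges from $j$ to $j-1$ and $j-2$. We apply the usual contour bound \cite{Durrett1984}. If the cluster of the initial box ends before stage $e^n$, it is cut off by a dual contour. This contour either encloses the starting point or winds around the cylinder, in which case its length is at least $n$. A contour of length $k$ requires a number of well-separated closed boxes proportional to $k$, and at most $3^k$ such contours start from a given edge. For an absolute constant $\alpha>0$, the probability is therefore at most a constant times
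\[
\sum_{k\ge1}k\,(3\epsilon^\alpha)^k+ne^n\sum_{k\ge n}(3\epsilon^\alpha)^k .
\]
This tends to zero with $\Gamma$, uniformly in $n$. Since $n\ge\Gamma L/(2\ell^3)$, Eq.~\eqref{eq:life} follows with $c=\Gamma/(2\ell^3)$.

\end{document}
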